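\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{The fundamental group of a surface with few nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the smooth locus of a nodal surface of large degree $d$ in $\PP^3$ with fewer than $3(d-6)(d-10)$ nodes has finite abelian fundamental group, and that the leading term $3d^2$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the fundamental group of the smooth locus $S^\circ$ of a surface $S\subset\PP^3$ whose only singularities are nodes. All varieties are complex, and all fundamental groups are topological.

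The corresponding problem for complements of plane curves goes back to Zariski. Fulton \cite{Ful} and Deligne \cite{Del} proved that the complement of a nodal curve has abelian fundamental group, and Nori \cite{Nor} gave a numerical criterion that allows other singularities. For surfaces the number of nodes matters. The groups of nodal quartics are known \cite{KZ,CKO}, and that of the Kummer quartic is infinite and non-abelian. Its pull-backs under general endomorphisms of $\PP^3$ give such groups in degree $d$ with $d^3/4$ nodes. The earlier restrictions that we know in higher degree concern only the abelianization of $\pi_1(S^\circ)$, that is, even sets of nodes; see \cite{Bea,Cat,End}. Our aim is to determine, asymptotically in $d$, how many nodes are needed for $\pi_1(S^\circ)$ to be non-abelian or infinite. In both cases the answer is $3d^2$.

The proof has two steps. We first degenerate $S$, keeping its singular points, to a surface that contains a plane. This shows that the universal covering of $S^\circ$ extends to the complement of a surface $B\subset\PP^3$, whose degree turns out to be small. Linear systems that preserve the singularities were used in a similar spirit for plane curves by Shimada \cite{Shi}. We then use the tangency of $S$ and $B$ to control the singular curves of $B$, and conclude by the theorem of Fulton and Deligne. The count of nodes on a curve of tangency is a variant of the classical one of Gallarati; see \cite{Cat}.

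\section{The bound and the example}\label{sec:ex}

We first describe the surfaces that show the bound to be sharp. Let $q(x_0,x_1,x_2)$ be a non-degenerate quadratic form, and let $\Sigma\subset\PP^3$ be the conic $q=x_3=0$. Fix distinct non-zero numbers $\lambda_1,\lambda_2,\lambda_3$, and put $q_i=q-\lambda_ix_3^2$. The three smooth quadrics $Q_i=\{q_i=0\}$ are tangent to each other along $\Sigma$.

Let $d=2n+2\ge6$. Identify $\Sigma$ with $\PP^1$, take general binary forms $u,w$ of degree $n$, and set
$$h_1=u^2-w^2,\qquad h_2=\sqrt{-1}\,(u^2+w^2),\qquad h_3=2uw,$$
so that $\sum h_i^2=0$. Lift $h_i$ to a form of degree $n$ in $x_0,x_1,x_2$, add a general multiple of $x_3^2$, and call the result $H_i$. Then $\sum H_i^2\equiv qR \pmod{x_3^2}$ for a form $R$, to which we also add a general multiple of $x_3^2$. Hence
\begin{equation}\label{eq:ex}
F=x_3^{-2}\left(q_2q_3H_1^2+q_1q_3H_2^2+q_1q_2H_3^2-q_1q_2q_3R\right)
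\end{equation}
is a form of degree $d$.

\begin{theorem}\label{thm:main}
\textup{(1)} There is a number $d_0$ with the following property. If $S\subset\PP^3$ is a nodal surface of degree $d\ge d_0$ with fewer than $3(d-6)(d-10)$ nodes, then $\pi_1(S^\circ)\simeq(\ZZ/2)^r$ for some $r\le4$.

\textup{(2)} For every even $d\ge6$, the surface $S$ defined by \eqref{eq:ex} is nodal and has $(d-2)(3d-4)$ nodes. The group $\pi_1(S^\circ)$ surjects onto the infinite non-abelian group $\ZZ^2\rtimes\{\pm1\}$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Known results}
A \emph{meridian} of an irreducible divisor is the boundary of a small transversal disc at a general point. It is defined up to conjugation. We use the following facts.

\begin{itemize}
\item[(a)] Let $U\subset\PP^3$ be smooth, connected and locally closed, and let $\Pi$ be a general plane. Then $\pi_1(U\cap\Pi)\to\pi_1(U)$ is surjective if $\dim U=2$, and bijective if $\dim U=3$ \cite{GM}.
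\item[(b)] A morphism of varieties is a topological fiber bundle over a dense Zariski open subset of the target \cite{Ver}.
\item[(c)] The normalization map of a reduced plane curve has arbitrarily small deformations whose images are nodal curves \cite{AC,Zar}.
\item[(d)] The complement of a nodal curve in $\PP^2$ has abelian fundamental group \cite{Del,Ful}.
\item[(e)] Let $E$ be a smooth rational component of a divisor on a smooth surface, with $E^2=-j$. Suppose that $E$ meets the rest of the divisor only once, transversally, on a component $E'$. Then in the complement of the divisor a meridian of $E'$ is conjugate to the $j$-th power of a meridian of $E$ \cite{Mum}.
\end{itemize}

\subsection{Extending the universal covering}
This step does not require the singularities to be nodes.

\begin{proposition}\label{prop:ext}
Let $S=\{F=0\}\subset\PP^3$ be a normal surface of degree $d$, and let $\mu$ be the sum of the Milnor numbers of its singular points. Assume that $4\mu<\binom{d+2}{3}$. Then there are a reduced, possibly empty, surface $B$ of degree $v<d$ and a surjection
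$$\rho\colon\pi_1(\PP^3\setminus B)\to\pi_1(S^\circ)$$
with the following properties. The map $\rho$ is compatible with the natural maps from $\pi_1(S^\circ\setminus B)$, it kills no meridian of a component of $B$, and
\begin{equation}\label{eq:dim}
\binom{d+2}{3}-\binom{d+2-v}{3}\le4\mu .
\end{equation}
\end{proposition}

\begin{proof}
Choose an affine chart containing $Z=\Sing S$, and let $f$ be the affine equation of $S$. For $p\in Z$, let $J_p$ be the local ideal generated by the partial derivatives of $f$. They form a regular sequence, so the colength of $J_p^2$ is four times the Milnor number. Let $\Lambda$ be the space of forms of degree $d-1$ that lie in $J_p^2$ for all $p\in Z$. Then
$$\dim\Lambda\ge\binom{d+2}{3}-4\mu>0.$$
Take a general $g\in\Lambda$, and then a general plane $\Pi=\{l=0\}$. Put
$$D=\{g=0\},\qquad C=S\cap\Pi,\qquad S_t=\{F+tgl=0\}.$$
Every $S_t$ contains $C$ and $Z$, and $Z\subset D$. We take the base point in $C\setminus D$.

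We claim that the family $S_t\setminus Z$ is topologically trivial near $t=0$. Write $f_t=f+t\varphi$, where $\varphi\in J_p^2$. The partial derivatives of $\varphi$ lie in $J_p$, so those of $f_t$ generate $J_p$ for small $t$. Hence $\varphi=\sum a_i\,\partial_if_t$ near $(p,0)$, with holomorphic functions $a_i$ that vanish at $p$ for all $t$. The vector field $\partial_t-\sum a_i\partial_i$ annihilates $f_t$ and is tangent to $\{p\}\times\CC$. Away from $Z$ the family is smooth, so a partition of unity proves the claim.

By (b), the family is therefore a fiber bundle over the complement of a finite subset of $\CC\setminus\{0\}$. For large $t$, transport along a path gives an isomorphism $\pi_1(S_t\setminus Z)\simeq\pi_1(S^\circ)$ compatible with the maps from $\pi_1(C)$.

Outside $D$ the surface $S_t$ has the equation $l+sF/g=0$, where $s=1/t$. This family is smooth along its fiber $\Pi\setminus D$ over $s=0$, and it contains the constant family with fiber $C\setminus D$. Choose a compact deformation retract $K$ of $\Pi\setminus D$ containing loops that generate $\pi_1(C\setminus D)$. Integrating a lift of $\partial_s$ that is constant along $C\setminus D$, we get, for large $t$, a map $K\to S_t\setminus D$ that is the identity on $K\cap C$. Together with (a), this gives a homomorphism
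$$\rho\colon\pi_1(\PP^3\setminus D)\simeq\pi_1(\Pi\setminus D)\to\pi_1(S_t\setminus Z)\simeq\pi_1(S^\circ)$$
compatible with the maps from $\pi_1(C\setminus D)$. By (a), the latter group surjects onto $\pi_1(S\setminus D)$. So $\rho$ is compatible with the maps from $\pi_1(S\setminus D)$, and in particular it is surjective.

Let $B$ be the union of the components of $D$ whose meridians are not killed by $\rho$. Then $\rho$ factors through $\pi_1(\PP^3\setminus B)$. To prove \eqref{eq:dim}, it suffices to show that every element of $\Lambda$ vanishes on $B$, since then $\dim\Lambda\le\binom{d+2-v}{3}$.

A surface of degree less than $d$ is determined by the divisor that it cuts on $S$. So only finitely many such surfaces meet $S$ inside the base locus of $\Lambda$. Let $D_1$ be a component of $D$ that is not a fixed component of $\Lambda$. Since $g$ is general, $D_1$ is not one of these finitely many surfaces. By Bertini's theorem, $g|_S$ then vanishes to order one along some component of $S\cap D_1$. Thus a meridian of $D_1$ bounds a disc in $S^\circ$, and $D_1\not\subset B$.
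\end{proof}

\subsection{Nodes on curves of tangency}
From now on $S$ is nodal, so $\mu$ is the number of nodes.

\begin{lemma}\label{lem:contact}
Let $B=\{b=0\}$ be a surface of degree $v<d$, and let $\Sigma$ be an irreducible component of $S\cap B$. Let $k$ be the multiplicity of $B$ along $\Sigma$, and let $e\ge k$ be the coefficient of $\Sigma$ in the cycle $S\cdot B$. Suppose that $e>k$, and let $N$ be the set of nodes $p\in\Sigma$ with $\mult_pB=k$. Then
$$\sum_{p\in N}\mult_p\Sigma\ge(d-v)\deg\Sigma ,$$
and $S\cdot B$ has multiplicity $2k$ at each point of $N$. In particular, $e\le2k$.
\end{lemma}

\begin{proof}
For $x\in\Sigma$ consider the following forms in $\xi\in\CC^4$:
$$P_x=\Big(\sum\xi_i\partial_i\Big)F(x),\qquad T_x=\Big(\sum\xi_i\partial_i\Big)^kb(x).$$
When non-zero, they define the tangent plane of $S$ and the tangent cone of $B$ at $x$. For general $x$ the vertex of this cone contains the tangent line of $\Sigma$, so $T_x$ is a product of linear forms. By continuity the same holds for all $x$.

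Since $e>k$, the form $P_x$ divides $T_x$ for general $x$. Multiplication of forms pulls $\mathcal O(1)$ back to $\mathcal O(1,1)$. So on the normalization of $\Sigma$, the degree of the map $x\mapsto[P_x]$ is at most the degree of $x\mapsto[T_x]$. That is,
$$(d-1)\deg\Sigma-z_P\le(v-k)\deg\Sigma-z_T,$$
where $z_P$ and $z_T$ count the common zeros of the coefficients, with multiplicities. Hence $z_P-z_T\ge(d-v)\deg\Sigma$.

The coefficients of $P$ have common zeros only at the nodes, where they generate the maximal ideal. So a node $p$ contributes $\mult_p\Sigma$ to $z_P$. If $\mult_pB>k$, then all coefficients of $T$ vanish at $p$, and $p$ contributes at least as much to $z_T$. This proves the inequality.

At $p\in N$ the tangent cone of $B$ is a union of planes, and that of $S$ is an irreducible quadric. They have no common component, so $\mult_p(S\cdot B)=2k$.
\end{proof}

Now let $B$ and $\rho$ be as in Proposition~\ref{prop:ext}. Let $\Gamma$ be a component of $S\cap B$ not contained in $\Sing B$, and let $m$ be a meridian of the component of $B$ containing it. A small loop around $\Gamma$ in $S$ is conjugate to $m^e$, and $\rho$ kills it. Since $\rho(m)\ne1$, we have $e>1$. By Lemma~\ref{lem:contact}, $e=2$, so $\rho(m)$ has order two. Moreover, $\Gamma$ contains at least $(d-v)\deg\Gamma$ nodes that lie on no other component of $S\cap B$. We record that
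\begin{equation}\label{eq:even}
\text{the divisor of $F$ on the smooth locus of $B$ is even.}
\end{equation}

Let $B_1$ be a component of $B$ of degree $v_1$. Intersecting it with a general polar of $B$, we get $\sum\mult_\Sigma B_1\cdot\deg\Sigma\le v_1(v-1)$, where the sum is over the curves $\Sigma\subset\Sing B$. By Lemma~\ref{lem:contact} applied to $B_1$, the part of $S\cdot B_1$ supported in $\Sing B$ has degree at most $2v_1(v-1)$. So the curves $\Gamma\subset B_1$ considered above have total degree at least $v_1(d-2v+2)/2$. Summing over the components gives
\begin{equation}\label{eq:count}
\mu\ge\tfrac12\,v(d-v)(d-2v+2).
\end{equation}
It also follows that $\rho$ sends every meridian of $B$ to an involution when $d>2v-2$.

Assume now that $\mu<3(d-6)(d-10)$ and that $d$ is large. Then Proposition~\ref{prop:ext} applies. The left side of \eqref{eq:dim} increases with $v$, and equals $\frac{25}{2}d^2+O(d)$ for $v=25$. Hence $v\le24$. In this range the right side of \eqref{eq:count} increases with $v$, and for $v=6$ it equals $3(d-6)(d-10)$. Therefore
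$$v\le5 .$$

\subsection{The singular curves of $B$}
Let $\Sigma\subset\Sing B$ be an irreducible curve, and let $k\ge2$ be the multiplicity of $B$ along it. Take a general plane $\Pi$, put $B_0=B\cap\Pi$, and let $U\subset\Pi$ be a small ball around a point $P\in\Sigma\cap\Pi$. The group $\pi_1(U\setminus B_0)$ is generated by $k$ meridians. Their product $\omega$ is conjugate to a small loop around $P$ in any smooth curve transversal to the tangent cone of $B_0$. We call $\rho(\pi_1(U\setminus B_0))$ the \emph{local group} of $\Sigma$.

\begin{proposition}\label{prop:local}
If $v\le5$ and $d$ is large enough, then every local group is abelian.
\end{proposition}

\begin{proof}
Below, \emph{bounded} means bounded independently of $d$, $S$ and $B$. Take general affine coordinates, and slice by the planes $z=\mathrm{const}$. In each slice, measure the coordinates $x,y$ from the point of $\Sigma$ under consideration. The branches of $B$ in the slice have Puiseux parametrizations
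\begin{equation}\label{eq:puiseux}
y=\tau^m,\qquad x=\sum_{j\ge m}a_j\tau^j .
\end{equation}
Their coefficients are rational functions on a smooth curve $\Sigma'$ of bounded degree over $\Sigma$. Since $v\le5$, Newton's algorithm shows that any bounded number of initial coefficients have bounded degree.

Write the discriminant of $b$ with respect to $x$ as $y^\nu(\delta_0+\delta_1y+\dotsb)$, with $\delta_0\not\equiv0$ on $\Sigma$. We call an affine point of $\Sigma$ \emph{ordinary} if the following conditions hold there:
\begin{itemize}
\item $\Sigma$ is smooth with local coordinate $z$, the covering $\Sigma'$ is unramified, and $\delta_0\neq0$;
\item for each tangent line $x=ay$ of a branch, the leading coefficient of $x-ay$ on each branch is non-zero, unless $x-ay$ vanishes identically on that branch.
\end{itemize}
The number of non-ordinary points is bounded. Near an ordinary point, the projection of $B$ along the $x$-axis is unramified outside $y=0$. So $B$ is smooth outside $\Sigma$ there, and the series \eqref{eq:puiseux} are holomorphic in $(\tau,z)$ and normalize the local components of $B$.

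\smallskip
\emph{Case 1: $\Sigma\not\subset S$.} We first show that the intersection multiplicity of $S$ and $\Sigma$ at any point $p$ is bounded. Let $w$ be a local parameter on $\Sigma'$ at a point over $p$.

In the slice, $b$ lies in the square of the maximal ideal of the origin. Hence a function that vanishes to a sufficiently high bounded order on all branches has no linear term. The functionals $\partial_x$ and $\partial_y$ at the origin are therefore linear combinations of boundedly many Taylor coefficients along the branches. The coefficients of these combinations solve a linear system of bounded size, so they are rational functions of bounded degree on $\Sigma'$.

We apply this to the germ $\sqrt f$, for small $w\ne0$. The non-zero roots $y$ of the discriminant have modulus at least a constant times $|\delta_0|$. So there is a bounded $n_1$ such that each series \eqref{eq:puiseux} converges on the disc $|\tau|\le|w|^{n_1}$, and maps the punctured disc into the smooth locus of $B$. By \eqref{eq:even}, $\sqrt f$ extends holomorphically to this disc, and its modulus stays below a constant as $w\to0$. Cauchy's estimates now give, along $\Sigma'$,
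$$|\partial_xf|+|\partial_yf|=O\big(|f|^{1/2}|w|^{-n_2}\big)\qquad(w\to0),$$
with $n_2$ bounded. The chain rule for $df/dw$ gives an estimate of the same form for $\partial_zf$. On the other hand, $p$ is a smooth point or a node of $S$, so the gradient of $f$ vanishes to bounded order in $w$. Hence $f$ vanishes to bounded order as well.

Since $S\cdot\Sigma\ge d$, there is an ordinary point $p\in S\cap\Sigma$. By \eqref{eq:even}, $f$ has a square root on the normalization of each local component of $B$ at $p$. Choose the signs so that these roots agree on $\Sigma$. Near a point of $\Sigma\setminus\{p\}$ they are then restrictions of one branch of $\sqrt f$. So they define a holomorphic function on a punctured neighborhood of $p$ in $B$. It extends over $p$, because $B$ is a hypersurface and so has depth two.

Thus $f=\phi^2+b\psi$ near $p$, with $\phi,\psi$ holomorphic and $\phi(p)=0$. It follows that $p$ is singular on $S$, so the quadratic part of $f$ has rank three. The quadratic part of $b$ must then have rank two. Hence $P$ is a node of $B_0$, and the local group is abelian.

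\smallskip
In the remaining cases $\Sigma\subset S$. Let $e$ be the coefficient of $\Sigma$ in $S\cdot B$, and put $C=S\cap\Pi$. Then $\rho$ kills a small loop around $P$ in $C$.

\smallskip
\emph{Case 2: $e=k$.} Here $C$ is transversal to the tangent cone of $B_0$, so $\rho(\omega)=1$. A group generated by at most three involutions with trivial product is abelian. It therefore suffices to exclude $k\ge4$.

Suppose that $k\ge4$. A general line through $P$ shows that $\omega^{-1}$ is a product of $v-k\le1$ meridians. As $\rho$ kills no meridian, $v=k$. So $\Sigma$ is a line, and $B$ consists of at least four planes through it. By \eqref{eq:even}, each of them cuts on $S$ a cycle of the form $\Sigma+2\Gamma$, which has odd multiplicity at every point of $\Sigma$. A plane section has multiplicity two at a node, so $\Sigma$ contains no nodes.

Write $\Sigma=\{x_0=x_1=0\}$ and $F=x_0A+x_1A'$. Then $[A:A']\colon\Sigma\to\PP^1$ has degree $d-1$, and four of its fibers are even divisors. Its total ramification is thus at least $2(d-1)$, which contradicts the Riemann--Hurwitz formula.

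\smallskip
\emph{Case 3: $e>k$.} By Lemma~\ref{lem:contact}, $e\le2k$, and $\Sigma$ contains at least $d-v$ nodes. Choose one of them, $p$, that is ordinary. In the nearby slices, the tangent line of $S$ is a tangent line $x=a(z)y$ of a branch of $B$. Replacing $x$ by $x-a(z)y$, we get
$$f\equiv\zeta(z)\,x\pmod{(x,y)^2}.$$
Since $p$ is a node, $\zeta$ has a simple zero there.

Suppose that on some branch $x=c(z)\tau^i+\dotsb$ with $i<2m$. Then $c(p)\ne0$, and $f=\tau^i\big(\zeta c+O(\tau)\big)$ on the corresponding component of $B$. The second factor defines a reduced curve different from $\tau=0$, contrary to \eqref{eq:even}. So $x$ has order at least $2m$ on every branch.

Let $L\subset\Pi$ be the tangent line of $C$ at $P$. Blow up $P$, and then the point of the exceptional curve that lies on the strict transform of $L$. We obtain curves $E_1,E_2$ with $E_1^2=-2$ and $E_2^2=-1$. By the previous paragraph, $B_0$ has multiplicity $k$ at both centers, and its strict transform misses $E_1$. Since $e\le2k$, the strict transform of $C$ meets $E_2$ transversally, away from the rest of the total transform of $B_0$. So $\rho$ kills the meridian of $E_2$. The meridian of $E_1$ is $\omega$, and (e) gives $\rho(\omega)^2=1$. If $k=2$, this says that the two involutions generating the local group commute.

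Suppose that $k\ge3$. Since $2k>v$, the line $L$ is a component of $B_0$. It meets the residual curve at $P$ with multiplicity at least $2(k-1)$, so $k=3$ and $v=5$. The strict transform of $L$ is then a $(-1)$-curve that meets only $E_2$. By (e), $\rho$ kills the meridian of $L$, a contradiction.
\end{proof}

\subsection{Commutativity}
By (a), $\rho$ is a surjection from $\pi_1(\Pi\setminus B_0)$. Use (c) to deform $B_0$ slightly to a nodal curve $B'$. Outside small balls around the singular points of $B_0$, the two curves have homeomorphic complements.

In each such ball $U$, the curve $B'$ is a union of immersed discs, one for each branch of $B_0$. So $H_1(\partial U\setminus B')\to H_1(U\setminus B')$ is an isomorphism, both groups being free on the meridians of these discs. By Proposition~\ref{prop:local}, the restriction of $\rho$ to $\pi_1(\partial U\setminus B')$ factors through $H_1$. It therefore extends to $\pi_1(U\setminus B')$.

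Van Kampen's theorem now gives a surjection $\pi_1(\Pi\setminus B')\to\pi_1(S^\circ)$, and $\pi_1(S^\circ)$ is abelian by (d). It is generated by the images of the $v\le5$ meridians in a general line, which are involutions with trivial product. This proves part (1).

\subsection{The nodes and the group of the example}
We return to the notation of \S\ref{sec:ex}. By \eqref{eq:ex}, there are constants $c_i\ne0$ and forms $M_i$ of degree $d-2$ such that
$$F=c_ix_3^2H_i^2+q_iM_i .$$
In particular $F=qA+x_3^2A'$ for some forms $A,A'$, and $\lambda_iA+A'=c_ih_i^2$ on $\Sigma$.

So $A|_\Sigma$ and $A'|_\Sigma$ form a basis of the base point free pencil spanned by $u^4+w^4$ and $u^2w^2$. As quartics in $u,w$, the only members of this pencil with a multiple factor are the three squares $h_i^2$, and $A|_\Sigma$ is proportional to none of them. Since $u,w$ are general, $A$ has $4n=2(d-2)$ simple zeros on $\Sigma$. These are the singular points of $S$ on $\Sigma$. At each of them $q,x_3,A$ are local coordinates and $A'\neq0$, so they are nodes.

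The choice of $R$ adds a general multiple of $q_1q_2q_3$ to $F$. By Bertini's theorem, $S$ is smooth outside the three quadrics. The curve $\Gamma_i=\{q_i=H_i=0\}$ has degree $d-2$. It is smooth along $\Sigma$ because $h_i$ has simple zeros, and elsewhere by Bertini's theorem.

The singular points of $S$ on $Q_i\setminus\Sigma$ are the zeros of $M_i$ on $\Gamma_i$. None of these zeros lies on $\Sigma$, since $M_i|_\Sigma=A|_\Sigma$ has no common zero with $h_i$. The choice of $R$ adds a general multiple of $\prod_{j\ne i}q_j$ to $M_i$, so all $(d-2)^2$ zeros are simple. At each of them $q_i,H_i,M_i$ are local coordinates, so they are nodes. Altogether $S$ has
$$3(d-2)^2+2(d-2)=(d-2)(3d-4)$$
nodes and no other singularities.

Finally, $q/x_3^2=-A'/A$ defines a morphism $S\to\PP^1$, which is non-constant on $\Sigma$. Its general fiber is the complete intersection $q-\lambda x_3^2=\lambda A+A'=0$, which is connected and misses the nodes. Its fibers over $\lambda_1,\lambda_2,\lambda_3,\infty$ are even divisors on $S^\circ$. Hence it induces a surjection of $\pi_1(S^\circ)$ onto
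$$\langle\,\gamma_1,\dots,\gamma_4\mid \gamma_i^2=\gamma_1\gamma_2\gamma_3\gamma_4=1\,\rangle\simeq\ZZ^2\rtimes\{\pm1\}.$$
This proves part (2). \qed

\section{Final remarks}

\subsection{Other singularities}
For $v=2$ the left side of \eqref{eq:dim} equals $d^2$, and for $v\le1$ the complement of $B$ is simply connected. So the smooth locus of any normal surface of degree $d$ with total Milnor number less than $d^2/4$ is simply connected. This holds for every $d$, even if the links of the singular points have infinite fundamental groups.

\subsection{The number of generators}
Fix $r\ge1$, and let $S$ be a nodal surface with $O(d^2)$ nodes such that $\pi_1(S^\circ)$ needs at least $r$ generators. For large $d$, Proposition~\ref{prop:ext} gives $r+1\le v=O(1)$. By \eqref{eq:count}, $S$ has at least $\frac{r+1}{2}d^2-O(d)$ nodes.

For even $d$ this is attained by the classical surfaces $H^2+l_0\dotsm l_rA=0$, where the $l_i$ are linear and all the forms are general. They have $\frac{r+1}{2}d^2+O(d)$ nodes, and the functions $\sqrt{l_i/l_0}$ define a connected $(\ZZ/2)^r$-covering of $S^\circ$. In particular, the bound $r\le4$ in Theorem~\ref{thm:main} is attained.

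\subsection{The exact threshold}
Theorem~\ref{thm:main} determines the threshold only up to a term linear in $d$. We have not computed $d_0$, and our examples have even degree. For $d=4$ the expression $(d-2)(3d-4)$ gives the sixteen nodes of the Kummer quartic. We do not know whether it is the exact minimum in all even degrees.

\begin{thebibliography}{CKO}

\bibitem[AC]{AC} E.~Arbarello and M.~Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. \textbf{256} (1981).

\bibitem[Bea]{Bea} A.~Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\PP^3$ $(\mu(5)=31)$}, Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers (1979), Sijthoff \& Noordhoff, 1980.

\bibitem[Cat]{Cat} F.~Catanese, \emph{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}, Invent. Math. \textbf{63} (1981).

\bibitem[CKO]{CKO} F.~Catanese, J.~Keum and K.~Oguiso, \emph{Some remarks on the universal cover of an open K3 surface}, Math. Ann. \textbf{325} (2003).

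\bibitem[Del]{Del} P.~Deligne, \emph{Le groupe fondamental du compl\'ement d'une courbe plane n'ayant que des points doubles ordinaires est ab\'elien}, S\'eminaire Bourbaki, exp.~543 (1979/80).

\bibitem[End]{End} S.~Endra\ss, \emph{Minimal even sets of nodes}, J. Reine Angew. Math. \textbf{503} (1998).

\bibitem[Ful]{Ful} W.~Fulton, \emph{On the fundamental group of the complement of a node curve}, Ann. of Math. \textbf{111} (1980).

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[KZ]{KZ} J.~Keum and D.-Q.~Zhang, \emph{Fundamental groups of open K3 surfaces, Enriques surfaces and Fano 3-folds}, J. Pure Appl. Algebra \textbf{170} (2002).

\bibitem[Mum]{Mum} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961).

\bibitem[Nor]{Nor} M.~V.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983).

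\bibitem[Shi]{Shi} I.~Shimada, \emph{Fundamental groups of complements to singular plane curves}, Amer. J. Math. \textbf{119} (1997).

\bibitem[Ver]{Ver} J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976).

\bibitem[Zar]{Zar} O.~Zariski, \emph{Dimension-theoretic characterization of maximal irreducible algebraic systems of plane nodal curves of a given order $n$ and with a given number $d$ of nodes}, Amer. J. Math. \textbf{104} (1982).

\end{thebibliography}

\end{document}
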